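\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{Almost isometric embeddings of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip6mm

\begin{abstract}
We prove that the space of subsets with at most $n$ points in a $d$-dimensional normed space, equipped with the Hausdorff metric, embeds into $\ell_\infty^N$ with distortion $1+\epsilon$, where $N\le(\epsilon^{-1}\log\log n)^{Cd}\,n\log n$. No restriction is placed on the range of distances, and the dependence on $n$ is optimal up to logarithmic factors. For fixed $d$, the least distortion of an embedding into $L_p$ is shown to be of order $n^{1/\max(p,2)}$.
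\end{abstract}

\maketitle

\section{Introduction}

The nonempty subsets of a metric space $X$ with at most $n$ points form a metric space $X(n)$ under the Hausdorff distance. When $X$ is a normed space of dimension $d$, an element of $X(n)$ can be described by $nd$ numbers. These numbers make poor coordinates, because the points of a set have no order and may merge. The search for better ones goes back to Borsuk and Ulam~\cite{BorsukUlam}. This paper determines, for fixed $d$ and up to logarithmic factors, how many coordinates it takes to reproduce the Hausdorff distance with a small relative error.

The quantitative problem arose in nearest neighbor search for point patterns~\cite{Indyk}. Farach-Colton and Indyk~\cite{FCI} embedded the $n$-point subsets of a finite ground set in $\R^d$ into $\ell_\infty^N$ with distortion $1+\epsilon$. For fixed $d$ and $\epsilon$ their dimension $N$ is polynomial in $n$, but it grows with the logarithm of the spread, which is the ratio of the largest distance in the ground set to the smallest one. This raised the problem of removing the spread, that is, of embedding the entire space $\R^d(n)$ (cf.~\cite{BS,Matousek}). Kovalev~\cite{Kovalev2015} found a bi-Lipschitz embedding of $\R^d(n)$ in dimension $2(n+1)^{d-1}\lfloor(e-1)n!\rfloor$. Backurs and Sidiropoulos~\cite{BS} obtained one for which both the dimension and the distortion are $n^{O(n+d)}$. To our knowledge it has remained open, even for $d=1$, whether the distortion can be made independent of $n$ in any finite dimension, let alone in a dimension polynomial in $n$.

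Our main result, Theorem~\ref{thm:main}, answers both questions affirmatively. For every $d$-dimensional normed space $X$ it gives an embedding of $X(n)$ into $\ell_\infty^N$ with distortion $1+\epsilon$ and
\[
N\le(\epsilon^{-1}\log\log n)^{Cd}\,n\log n,
\]
where $C$ is an absolute constant. At least $nd$ coordinates are needed for any distortion, and in the Euclidean case a factor $\epsilon^{-cd}$ is unavoidable (Proposition~\ref{prop:lower}).

The starting point is an idea from Kovalev's work on Lipschitz clustering~\cite{Kovalev2021}. The retractions in~\cite[Proposition~3.2]{Kovalev2021} do not treat all scales alike: each finite set selects a scale at which its number of clusters changes. We let a finite set select its coordinates in the same manner. The distance between two sets can be read off near a place where their clusters merge, and a set with $n$ points has fewer than $n$ such places, however large its spread. Section~\ref{sec:cluster} treats a single cluster, and Section~\ref{sec:local} turns this principle into an infinite system of coordinates, few of which are in use at any given set.

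Section~\ref{sec:embedding} packs this system into a space of low dimension. As in~\cite{FCI}, several functions share one coordinate by means of a maximum. The new difficulty is that infinitely many functions must do so, and no fixed assignment avoids collisions. Our assignment depends on the set in a Lipschitz manner. One of its ingredients is a variant of the gap-closing map of~\cite[Proposition~4.2]{Kovalev2021}.

Section~\ref{sec:other} contains the lower bounds and our second main result, Theorem~\ref{thm:Lp}, which finds the order of the distortion of $X(n)$ in $L_p$. Some remaining questions are collected in Section~\ref{sec:questions}.

\section{Definitions and preliminary results}\label{sec:prelim}

Throughout the paper $X$ is a real normed space of dimension $d\ge1$, and $\B(x,r)$ is a closed ball in $X$. Let $\F=\bigcup_n X(n)$ be the set of all nonempty finite subsets of $X$, with the \emph{Hausdorff metric}
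\[
\Delta(A,B)=\max\Bigl(\max_{a\in A}\dist(a,B),\ \max_{b\in B}\dist(b,A)\Bigr).
\]
A map between metric spaces has \emph{distortion} at most $D$ if, after a rescaling of the target, it is $1$-Lipschitz and shrinks no distance by a factor greater than $D$. We will often use the fact that a supremum or an infimum of $L$-Lipschitz functions is $L$-Lipschitz, provided that it is finite.

The letter $C$ denotes an absolute constant whose value may change from line to line. We write $t^+=\max(t,0)$ and call the numbers $2^k$, $k\in\Z$, \emph{dyadic}. All constructions depend on one parameter, a dyadic number $K\ge256$, which is fixed until further notice.

A set is \emph{$s$-separated} if its distinct points are at distance at least $s$. By comparison of volumes, an $s$-separated subset of a ball of radius $R\ge s$ in a $d$-dimensional normed space has at most $(3R/s)^d$ points. For each dyadic $r$ we fix a maximal $(r/K)$-separated set $Z_r\subset X$. Every point of $X$ is within distance $r/K$ of a point of $Z_r$.

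\begin{definition}\label{def:site}
A \emph{site} is a pair $q=(r,z)$ where $r$ is dyadic and $z\in Z_r$. Given $P\ge1$, a coloring of all sites is \emph{$P$-sparse} if any two distinct sites $(r,z)$ and $(r',z')$ of the same color satisfy either $\max(r/r',r'/r)\ge K^4$, or $r=r'$ and $\|z-z'\|>Pr$.
\end{definition}

There is a $P$-sparse coloring with at most $4(\log_2K)(3KP)^d$ colors. Indeed, one colors each set $Z_r$ greedily and also records the residue of $\log_2r$ modulo $4\log_2K$. Colorings of this kind go back to Assouad~\cite{Assouad}.

The following lemma locates the places where the clusters of a set merge. Its proof is the standard argument with nested nets, cf.~\cite{HPM}.

\begin{lemma}\label{lem:merge}
For every $A\in X(n)$ there is a list of at most $n-1$ pairs $(x,s)\in A\times(0,\infty)$ with the following property. If $a,a'\in A$ and $\rho=\|a-a'\|>0$, then some pair on the list satisfies $\|x-a\|\le2\rho$ and $\rho/6\le s\le2\rho$.
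\end{lemma}

\begin{proof}
Fix $x_0\in A$ and let $A_j=\{x_0\}$ when $2^j>\diam A$. Proceeding downward, let $A_j$ be a maximal $2^j$-separated subset of $A$ that contains $A_{j+1}$. For each $x\in A\setminus\{x_0\}$ put the pair $(x,2^j)$ on the list, where $j$ is the largest integer such that $x\in A_j$.

Given $a$ and $a'$, choose $j$ so that $\rho/6<2^j\le\rho/3$. There are $y,y'\in A_j$ with $\|y-a\|<2^j$ and $\|y'-a'\|<2^j$. Since $0<\|y-y'\|<2^{j+3}$, one of these two points does not belong to $A_{j+3}$. Call it $x$. Then $\|x-a\|\le2\rho$, and $x$ is listed with a number $s$ between $2^j$ and $2^{j+2}$.
\end{proof}

A set $F$ is said to \emph{isolate} an element $u$ of a set $S$ if $F\cap S=\{u\}$. The families in the next lemma are known as selectors~\cite{DGV}. We include the short proof.

\begin{lemma}\label{lem:selector}
Let $\Omega$ be a set with $m\ge2$ elements, and let $k\ge\ell\ge1$ be integers. There is a family $\mathcal S$ of at most $Ck^2\ell^{-1}\log m$ subsets of $\Omega$ such that in every set $S\subset\Omega$ with $|S|\le k$, fewer than $\ell$ elements fail to be isolated by a member of $\mathcal S$.
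\end{lemma}

\begin{proof}
Form a random set $F$ by including each element of $\Omega$ independently with probability $1/k$. Suppose $S'\subset S\subset\Omega$, where $|S'|=\ell$ and $|S|\le k$. The probability that $F\cap S$ consists of a single element of $S'$ is $\ell k^{-1}(1-1/k)^{|S|-1}\ge\ell/(ek)$. The number of pairs $(S',S)$ is at most $2^k(m+1)^k\le m^{3k}$. Hence, with positive probability, a family of $\lfloor3ek^2\ell^{-1}\log m\rfloor+1$ independent copies of $F$ serves all of these pairs.
\end{proof}

\section{Single clusters}\label{sec:cluster}

A finite collection of distance functions $E\mapsto\dist(z,E)$ cannot see the shape of a small set. On the line, for instance, it takes the same values on $\{x,x+2t\}$ and $\{x,x+t,x+2t\}$ whenever the interval $[x,x+2t]$ contains none of the points $z$. The functions constructed in this section work at all locations and scales at once, as long as the two sets are not too large compared with the distance between them.

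\begin{proposition}\label{prop:cluster}
There is a family $\G$ of at most $K^{Cd}$ functions $G\colon\F\to\R$, each of them $1$-Lipschitz, with the following property. If $A,B\in\F$, $a\in A$, $\delta=\dist(a,B)>0$, and $A\cup B\subset\B(a,2K^2\delta)$, then
\[
G(A)-G(B)\ge(1-9/K)\,\delta\quad\text{for some }G\in\G.
\]
\end{proposition}

The proof uses the two extremal Lipschitz extensions of a linear functional from singletons to $\F$. Let $R_E(x)=\max_{e\in E}\|e-x\|=\Delta(E,\{x\})$. For $\theta\in X^*$ with $\|\theta\|\le1$ define
\[
U_\theta(E)=\inf_{x\in X}\bigl(\theta(x)+R_E(x)\bigr),\qquad
L_\theta(E)=\sup_{x\in X}\bigl(\theta(x)-R_E(x)\bigr).
\]
We have $L_\theta(E)\le\theta(e)\le U_\theta(E)$ for every $e\in E$, and both functions are $1$-Lipschitz on $\F$. In this section we write $\eta=1/K$. Let $\Theta$ be a maximal $\eta$-separated subset of $\{\theta\in X^*\colon\|\theta\|\le1-\eta\}$, so that $|\Theta|\le(3K)^d$.

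\begin{lemma}\label{lem:theta}
If $A,B\in\F$, $a\in A$, and $\delta=\dist(a,B)$, then there exists $\theta\in\Theta$ such that $U_\theta(A)-L_\theta(B)\ge(1-3\eta)\delta$.
\end{lemma}

\begin{proof}
For $x,y\in X$ let $\sigma=R_A(x)+R_B(y)$. By the triangle inequality,
\begin{equation}\label{eq:sigma}
\delta\le\sigma+\|x-y\|\quad\text{and}\quad\|x-y\|\le\sigma+\delta.
\end{equation}
The function $p(v)=\inf_y\bigl(R_A(y+v)+R_B(y)\bigr)$ is finite and convex on $X$, and by~\eqref{eq:sigma} it majorizes the concave function $\delta-\|v\|$. Therefore some affine function $c-\theta_0(v)$ lies between the two. The inequality $\delta-\|v\|\le c-\theta_0(v)$ forces $c\ge\delta$ and $\|\theta_0\|\le1$. It follows that $\sigma+\theta_0(x-y)\ge\delta$ for all $x,y\in X$.

Choose $\theta\in\Theta$ with $\|\theta-(1-2\eta)\theta_0\|\le\eta$. Using the second part of~\eqref{eq:sigma}, we obtain
\[
\sigma+\theta(x-y)\ge(1-2\eta)\bigl(\sigma+\theta_0(x-y)\bigr)+2\eta\sigma-\eta(\sigma+\delta)\ge(1-3\eta)\delta.
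\]
The infimum of the left hand side over $x$ and $y$ is $U_\theta(A)-L_\theta(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Let $Q=2K^2$ and fix a $K^4$-sparse coloring of the sites with at most $K^{Cd}$ colors. A member of $\G$ is specified by a functional $\theta\in\Theta$, a number $s\in\eta\Z$ with $|s|\le Q+1$, and a color. There are at most $K^{Cd}$ such choices. For each site $q=(r,z)$ of the chosen color let
\begin{equation}\label{eq:gq}
g_q(E)=\min\bigl\{\theta(z)+sr-\dist(z,E),\ \ U_\theta(E)-\eta r,\ \ \theta(z)+3Qr-R_E(z)\bigr\},
\end{equation}
and define $G=\max(L_\theta,\sup_qg_q)$. Since $L_\theta\le G\le U_\theta$, this function is finite and $1$-Lipschitz.

Given $A$, $B$, and $a$, take $\theta$ from Lemma~\ref{lem:theta} and put $u=U_\theta(A)$. Choose a site $q=(r,z)$ with $\delta\le r<2\delta$ and $\|z-a\|\le\eta r$. Since $\theta(a)\le u\le\theta(a)+Q\delta$, we have $|u-\theta(z)|\le(Q+\eta)r$. Hence there is an admissible $s$ such that $u-\eta r<\theta(z)+sr\le u$. Let $G$ correspond to $\theta$, $s$, and the color of $q$.

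When $E=A$, the first two terms in~\eqref{eq:gq} are at least $u-2\eta r$. The third one is at least $u$, because $R_A(z)\le(Q+\eta)r$. Thus
\begin{equation}\label{eq:GA}
G(A)\ge u-4\eta\delta.
\end{equation}

When $E=B$, the first term in~\eqref{eq:gq} gives $g_q(B)\le u-\delta+\eta r\le u-(1-2\eta)\delta$. We claim that every other site $q'=(r',z')$ of the same color satisfies $g_{q'}(B)\le L_\theta(B)+\eta r$. Note that $R_B(a)\le Qr$, whence
\[
\theta(a)-Qr\le L_\theta(B)\le U_\theta(B)\le\theta(a)+Qr.
\]

\textsc{Case 1}: $r'\ge K^4r$. The second term in~\eqref{eq:gq} yields
\[
g_{q'}(B)\le L_\theta(B)+(2Q-K^3)r\le L_\theta(B).
\]

\textsc{Case 2}: $r'\le K^{-4}r$. The third term and the definition of $L_\theta$ yield
\[
g_{q'}(B)\le L_\theta(B)+3Qr'\le L_\theta(B)+\eta r.
\]

\textsc{Case 3}: $r'=r$ and $\|z'-z\|>K^4r$. Here we use the inequalities $R_B(z')\ge\|z'-a\|-Qr$ and $\theta(z')\le\theta(a)+(1-\eta)\|z'-a\|$. The third term yields
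\[
g_{q'}(B)\le\theta(a)+4Qr-\eta\|z'-a\|\le L_\theta(B)+(5Q-K^3+1)r\le L_\theta(B).
\]

This proves the claim. Since $L_\theta(B)\le u-(1-3\eta)\delta$, we conclude that $G(B)\le u-(1-5\eta)\delta$. Together with~\eqref{eq:GA}, this completes the proof.
\end{proof}

\section{Local coordinates}\label{sec:local}

To each site $q=(r,z)$ we associate the shell $W_q=\{x\in X\colon K^2r/3\le\|x-z\|\le2K^5r\}$ and the function
\[
\alpha_q(E)=r^{-1}\max\bigl\{\dist(E,\B(z,2r)),\ \dist(E,W_q)\bigr\},\qquad E\in\F,
\]
where the distance between two sets is the infimum of distances between their points. The function $\alpha_q$ is $r^{-1}$-Lipschitz. It vanishes when $E$ has a point near $z$ and another one in the shell.

\begin{definition}\label{def:active}
A site $q$ is \emph{active} for $E$ if $\alpha_q(E)<K$.
\end{definition}

If $q=(r,z)$ is active for $E$, then the triangle inequality provides $e,e'\in E$ such that
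\begin{equation}\label{eq:active}
\|e-z\|\le2Kr\quad\text{and}\quad K^2r/4\le\|e-e'\|\le3K^5r.
\end{equation}

\begin{lemma}\label{lem:count}
At most $K^{Cd}n$ sites are active for a set $A\in X(n)$.
\end{lemma}

\begin{proof}
Suppose $(r,z)$ is active. By~\eqref{eq:active}, some pair $(x,s)$ from the list in Lemma~\ref{lem:merge} satisfies $K^2r/24\le s\le6K^5r$ and $\|x-z\|\le7K^5r$. For a given pair, this leaves at most $C\log K$ values of $r$, and at most $(21K^6)^d$ points $z$ for each of them.
\end{proof}

The next result shows that these few sites, together with the family $\G$, suffice to measure the Hausdorff distance. Let $I=\{0\}\cup\G$.

\begin{proposition}\label{prop:local}
For every site $q=(r,z)$ there are $1$-Lipschitz functions $\phi_{q,i}\colon\F\to[0,r]$, $i\in I$, with the following property. Let $A,B\in\F$ and $\delta=\Delta(A,B)>0$. After interchanging $A$ and $B$ if necessary, one of the following holds:
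\begin{enumerate}[(a)]
\item $G(A)-G(B)\ge(1-9/K)\delta$ for some $G\in\G$;
\item there are a site $q=(r,z)$ and an index $i\in I$ such that $r\ge\delta$, $\alpha_q(A)=\alpha_q(B)=0$, and
\[
\phi_{q,i}(A)\ge r/4,\qquad\phi_{q,i}(A)-\phi_{q,i}(B)\ge(1-9/K)\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi_{q,0}(E)=(r-\dist(z,E))^+$. To define the remaining functions, let $M_q$ consist of all $E\in\F$ for which the set $E_q:=E\cap\B(z,r)$ is nonempty and contained in $\B(z,r/4)$. For $G\in\G$ and $E\in M_q$ let
\[
\phi_{q,G}(E)=r/2+G(E_q)-G(\{z\})\in[r/4,3r/4].
\]
If $E,E'\in M_q$ and $\Delta(E,E')<r/2$, then a point of $E'$ nearest to a point of $E_q$ lies in $E'_q$, and vice versa. Hence $\Delta(E_q,E'_q)\le\Delta(E,E')$ in this case. Since the values of $\phi_{q,G}$ lie in an interval of length $r/2$, it follows that $\phi_{q,G}$ is $1$-Lipschitz on $M_q$. By the McShane extension theorem and truncation, it extends to a $1$-Lipschitz function from $\F$ to $[0,r]$.

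Given $A$ and $B$, we may assume that $\dist(a,B)=\delta$ for some $a\in A$. Consider the cluster $A'=A\cap\B(a,K^2\delta)$. If $A'=A$, then $A\cup B\subset\B(a,2K^2\delta)$, and (a) follows from Proposition~\ref{prop:cluster}.

Otherwise let $a'$ be a point of $A\setminus A'$ nearest to $a$. The number $\rho=\|a-a'\|>K^2\delta$ is the scale at which the cluster acquires a new point, and it determines our choice of the site. Choose a dyadic $r$ such that
\[
\begin{cases}
\delta\le r<2\delta&\text{if }\rho\le K^5\delta,\\
K^2r\le\rho<2K^2r&\text{if }\rho>K^5\delta.
\end{cases}
\]
Either way, $r\ge\delta$ and $K^2r/2\le\rho\le K^5r$. Take $z\in Z_r$ with $\|z-a\|\le r/K$ and let $q=(r,z)$. Then $\B(a,\delta)\subset\B(z,2r)$ and $\B(a',\delta)\subset W_q$. Both $A$ and $B$ meet each of the balls $\B(a,\delta)$ and $\B(a',\delta)$, so $\alpha_q(A)=\alpha_q(B)=0$.

\textsc{Case 1}: $\rho\le K^5\delta$. We have $\phi_{q,0}(A)\ge r-r/K$ and $\phi_{q,0}(B)\le r-\delta+r/K$. Since $r<2\delta$, statement (b) holds with $i=0$.

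\textsc{Case 2}: $\rho>K^5\delta$. Now $2K^2\delta<4r/K$, and therefore $\B(a,2K^2\delta)\subset\B(z,r/4)$. Since $3r<\rho$, all points of $A\cap\B(z,2r)$ belong to $A'$. Every point of $B_q$ is within distance $\delta$ of such a point. Hence $A_q\cup B_q\subset\B(a,2K^2\delta)$. Moreover, $A_q$ contains $a$, and $B_q$ contains a point of $B$ nearest to $a$. Thus $A,B\in M_q$, and Proposition~\ref{prop:cluster} applies to $A_q$ and $B_q$. It provides $G\in\G$ for which (b) holds with $i=G$.
\end{proof}

\section{Embeddings of low dimension}\label{sec:embedding}

We can now state the main result. The assumption $n\ge16$ only serves to make $\log\log n\ge1$; for smaller $n$ one can use the inclusion $X(n)\subset X(16)$.

\begin{theorem}\label{thm:main}
Let $X$ be a normed space of dimension $d$. For every $n\ge16$ and every $\epsilon\in(0,1/2]$ there exists a map $f\colon X(n)\to\ell_\infty^N$ such that
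\[
(1+\epsilon)^{-1}\Delta(A,B)\le\|f(A)-f(B)\|_\infty\le\Delta(A,B)\quad\text{for all }A,B\in X(n),
\]
and $N\le(\epsilon^{-1}\log\log n)^{Cd}\,n\log n$, where $C$ is an absolute constant.
\end{theorem}

Two more ingredients are needed. The first one gives the active sites finitely many labels. The second one, which is valid in every metric space, distributes labeled functions among a small number of coordinates. Fix a $(4dnK)$-sparse coloring of the sites with at most $4(\log_2K)(12dnK^2)^d$ colors.

\begin{lemma}\label{lem:labels}
For every site $q=(r,z)$ there is a map $\Lambda_q\colon X(n)\to[0,8n^2]^{d+1}$ which is $(Kr)^{-1}$-Lipschitz with respect to the norm $\|\cdot\|_\infty$, such that
\[
\|\Lambda_q(A)-\Lambda_{q'}(A)\|_\infty\ge2
\]
whenever $q$ and $q'$ are distinct sites of the same color and both are active for $A$.
\end{lemma}

\begin{proof}
The components $\Lambda_q^1,\dots,\Lambda_q^d$ record the position of $z$ after the large gaps of $A$ have been closed. By Auerbach's lemma there are functionals $\xi_1,\dots,\xi_d$ of norm one such that $\|x\|\le d\max_i|\xi_i(x)|$ for all $x\in X$. Let $h=8nKr$ and
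\[
\Lambda_q^i(A)=\frac{1}{2nKr}\operatorname{meas}\{t\le\xi_i(z)\colon\dist(t,\xi_i(A))\le h\},
\]
where $\operatorname{meas}$ is the Lebesgue measure on $\R$. Then $0\le\Lambda_q^i\le8n$. If $\Delta(A,B)=\delta$, the $h$-neighborhood of $\xi_i(B)$ is contained in the $(h+\delta)$-neighborhood of $\xi_i(A)$. The latter exceeds the $h$-neighborhood of $\xi_i(A)$ by a set of measure at most $2n\delta$. Hence $\Lambda_q^i$ is $(Kr)^{-1}$-Lipschitz.

The component $\Lambda_q^0$ counts the scales well above $r$ that occur as distances in $A$. Let $\mathcal D(A)=\{\|a-a'\|\colon a,a'\in A\}$ and
\[
\psi_s(A)=\bigl(6-12s^{-1}\dist(s,\mathcal D(A))\bigr)^+,\qquad
\Lambda_q^0(A)=\sum_{s\text{ dyadic},\ s\ge48Kr}\psi_s(A).
\]
The function $\psi_s$ is $(24/s)$-Lipschitz, and summation shows that $\Lambda_q^0$ is $(Kr)^{-1}$-Lipschitz. If $\psi_s(A)>0$, then $2\rho/3<s<2\rho$ for some positive $\rho\in\mathcal D(A)$. Each $\rho$ accounts for at most two dyadic numbers $s$, so $\Lambda_q^0\le12\binom n2\le6n^2$.

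Let $q=(r,z)$ and $q'=(r',z')$ be distinct active sites of the same color. By symmetry there are two cases.

\textsc{Case 1}: $r=r'$ and $\|z-z'\|>4dnKr=dh/2$. After interchanging the sites if necessary, we have $\xi_i(z')>\xi_i(z)+h/2$ for some $i$. By~\eqref{eq:active}, $\dist(z,A)\le2Kr\le h/2$. Hence the interval $[\xi_i(z),\xi_i(z)+h/2]$ lies in the $h$-neighborhood of $\xi_i(A)$, and
\[
\Lambda_{q'}^i(A)-\Lambda_q^i(A)\ge\frac{h/2}{2nKr}=2.
\]

\textsc{Case 2}: $r\ge K^4r'$. By~\eqref{eq:active} there exists $\rho\in\mathcal D(A)$ with $K^2r'/4\le\rho\le3K^5r'$. Choose a dyadic $s$ such that $2s/3\le\rho<4s/3$. Then $\psi_s(A)\ge2$. Since $K\ge256$, we also have
\[
48Kr'\le\tfrac3{16}K^2r'<s\le\tfrac92K^5r'<48Kr.
\]
Thus the sum $\Lambda_{q'}^0(A)$ contains all terms of $\Lambda_q^0(A)$ and, in addition, the term $\psi_s(A)$.
\end{proof}

In the following proposition $v_j(x)$ measures, in units of $r_j$, how far $x$ is from the region where the function $\phi_j$ is needed. The functions compete for coordinates in about $\log\log n$ rounds, much as in parallel load balancing~\cite{ACMR}. Each round costs a fixed amount of the margin $H$, but it does not increase any Lipschitz constant.

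\begin{proposition}\label{prop:pack}
Let $M$ be a metric space, $J$ a countable set, and $\nu$ a map from $J$ to a set $\Omega$ with $m\ge2$ elements. Suppose that each $j\in J$ comes with a number $r_j>0$, a $1$-Lipschitz function $\phi_j\colon M\to[0,r_j]$, and an $r_j^{-1}$-Lipschitz function $v_j\colon M\to[0,\infty)$. Let $n\ge16$ and $\kappa\ge1$ be integers, and let $H>10\log\log n$. Assume that for every $x\in M$ the set $\{j\colon v_j(x)<H\}$ has at most $\kappa n$ elements and that $\nu$ is injective on it.

Then there is a family of at most $C\kappa^2Hn\log m$ real-valued $1$-Lipschitz functions on $M$ with the following property. Whenever $v_j(y)=0$ and $d_M(x,y)\le r_j$, some function $f$ in the family satisfies
\begin{equation}\label{eq:pack}
f(x)\ge\phi_j(x)\quad\text{and}\quad f(y)\le\max(\phi_j(y),r_j^-),
\end{equation}
where $r_j^-=\sup\bigl(\{0\}\cup\{r_i\colon r_i<r_j\}\bigr)$.
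\end{proposition}

\begin{proof}
Let $n_t=2^{1-2^t}n$ for $t\ge0$, so that $n_0=n$ and $n_{t+1}=n_t^2/(2n)$. Let $T$ be the first index with $n_T\le1$. Then $T+1\le5\log\log n$, and therefore $2(T+1)<H$. Put $k_t=\kappa\lceil n_t\rceil$ for $0\le t\le T$, and $k_{T+1}=1$. We have $k_t^2/k_{t+1}\le8\kappa n$ for $t<T$, while $k_T^2/k_{T+1}=\kappa^2$. For $0\le t\le T$ let $\mathcal S_t$ be the family given by Lemma~\ref{lem:selector} with $k=k_t$ and $\ell=k_{t+1}$. Altogether, these families have at most $C\kappa^2Hn\log m$ members. For $F\subset\Omega$ we abbreviate $\nu(j)\in F$ to $j\in F$.

Define functions $v_j^t\colon M\to[0,H]$ recursively, beginning with $v_j^0=\min(v_j,H)$. For $F\in\mathcal S_t$ and $j\in F$ let
\[
w_{j,F}^t=\inf\bigl(\{H\}\cup\{v_i^t\colon i\in F,\ i\ne j,\ r_i\ge r_j\}\bigr),
\]
and then let
\[
v_j^{t+1}=\max\bigl(\{v_j^t\}\cup\{w_{j,F}^t-2\colon F\in\mathcal S_t,\ j\in F\}\bigr).
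\]
The infimum involves only indices with $r_i\ge r_j$. By induction, every $v_j^t$ is $r_j^{-1}$-Lipschitz.

\textbf{Claim}: $v_j^{T+1}(x)>0$ for all $j\in J$ and $x\in M$.

Fix $x$ and let $J_t=\{j\colon v_j^t(x)<H-2t\}$. These sets decrease with $t$. By assumption, $|J_0|\le k_0$ and $\nu$ is injective on $J_0$. Suppose that $|J_t|\le k_t$ and $j\in J_{t+1}$. For every $F\in\mathcal S_t$ with $j\in F$ we have $w_{j,F}^t(x)<H-2t$, so there is an index $i\in J_t\setminus\{j\}$ with $i\in F$. Therefore no member of $\mathcal S_t$ isolates the element $\nu(j)$ of the set $\nu(J_t)$. By the choice of $\mathcal S_t$, it follows that $|J_{t+1}|<k_{t+1}$. Induction shows that $J_{T+1}$ is empty, that is, $v_j^{T+1}(x)\ge H-2(T+1)>0$ for all $j$. The claim is proved.

The required family consists of the functions
\begin{equation}\label{eq:ftF}
f_{t,F}=\sup\Bigl(\{0\}\cup\bigl\{\min\bigl(\phi_i,\ r_i(2-v_i^t)\bigr)\colon i\in F\bigr\}\Bigr),\qquad0\le t\le T,\quad F\in\mathcal S_t.
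\end{equation}
A term of~\eqref{eq:ftF} can be positive only where $v_i<2$, so finitely many terms are positive at each point. Hence $f_{t,F}$ is finite and $1$-Lipschitz.

Suppose $v_j(y)=0$. By the claim there is $t\le T$ such that $v_j^t(y)=0<v_j^{t+1}(y)$. Consequently, $w_{j,F}^t(y)>2$ for some $F\in\mathcal S_t$ with $j\in F$. Consider the terms of $f_{t,F}(y)$. Those with $i\ne j$ and $r_i\ge r_j$ are negative. Those with $r_i<r_j$ are at most $r_j^-$, and the term with $i=j$ is at most $\phi_j(y)$. This gives the second inequality in~\eqref{eq:pack}. If $d_M(x,y)\le r_j$, then $v_j^t(x)\le1$, and therefore $f_{t,F}(x)\ge\min(\phi_j(x),r_j)=\phi_j(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the least dyadic number such that $K\ge256\,\epsilon^{-1}\log\log n$. Since $\epsilon^{-1}\log\log n\ge2$, we have $K\le(\epsilon^{-1}\log\log n)^{10}$. Thus it suffices to obtain the bound $N\le K^{Cd}n\log n$.

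Divide the sites $(r,z)$ into $4\log_2K$ classes according to the residue of $\log_2r$ modulo $4\log_2K$. We will apply Proposition~\ref{prop:pack} once for each class, with $M=X(n)$ and $H=K/2$. Let $J$ consist of all triples $j=(q,i,\lambda)$ where $q=(r,z)$ is a site in the given class, $i\in I$, and $\lambda\in\Z^{d+1}\cap[0,8n^2]^{d+1}$. Define $r_j=r$, $\phi_j=\phi_{q,i}$, and
\[
v_j=\max\bigl\{\alpha_q,\ K\bigl(\|\Lambda_q-\lambda\|_\infty-\tfrac12\bigr)\bigr\},\qquad
\nu(j)=(\text{color of }q,\ i,\ \lambda),
\]
with the coloring used in Lemma~\ref{lem:labels}. The function $v_j$ is nonnegative and $r_j^{-1}$-Lipschitz. Also, $r_j^-\le K^{-4}r_j$. The number $m$ of possible values of $\nu$ satisfies
\[
\log m\le Cd\log(dnK)\le K^{Cd}\log n.
\]

If $v_j(A)<H$, then $q$ is active for $A$ and $\|\Lambda_q(A)-\lambda\|_\infty<1$. The latter condition leaves at most $2^{d+1}$ values of $\lambda$ for each $q$. By Lemma~\ref{lem:count}, the number of such indices $j$ is at most $\kappa n$, where $\kappa\le K^{Cd}$. If two of them were distinct and had the same value of $\nu$, their sites $q$ and $q'$ would be distinct active sites of the same color with $\|\Lambda_q(A)-\Lambda_{q'}(A)\|_\infty<2$. This is ruled out by Lemma~\ref{lem:labels}. Thus the assumptions of Proposition~\ref{prop:pack} are satisfied.

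The coordinates of $f$ are the members of $\G$ together with the functions that Proposition~\ref{prop:pack} produces for all classes. There are at most $K^{Cd}n\log n$ of them, and each is $1$-Lipschitz.

For the lower bound, let $\delta=\Delta(A,B)>0$ and apply Proposition~\ref{prop:local}. In case (a) we have $\|f(A)-f(B)\|_\infty\ge(1-9/K)\delta$ at once. In case (b), let $\lambda$ be an integer point with $\|\Lambda_q(B)-\lambda\|_\infty\le1/2$, and let $j=(q,i,\lambda)$. Then $v_j(B)=0$ and $\Delta(A,B)\le r_j$. By~\eqref{eq:pack},
\[
\|f(A)-f(B)\|_\infty\ge\min\bigl\{\phi_j(A)-\phi_j(B),\ \phi_j(A)-K^{-4}r_j\bigr\}.
\]
The first term on the right is at least $(1-9/K)\delta$. Since $r_j\le4\phi_j(A)$ and $\phi_j(A)\ge(1-9/K)\delta$, the second one is at least $(1-4K^{-4})(1-9/K)\delta\ge(1-10/K)\delta$. It remains to note that $1-10/K\ge(1+\epsilon)^{-1}$.
\end{proof}

An embedding of a metric space $Y$ into $X$ induces an embedding of $Y(n)$ into $X(n)$ with the same distortion. This gives a quantitative form of~\cite[Corollary~1.3]{Kovalev2015}.

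\begin{corollary}\label{cor:metric}
If a metric space $Y$ embeds into a $d$-dimensional normed space with distortion $D$, then $Y(n)$ embeds into $\ell_\infty^N$ with distortion $(1+\epsilon)D$, where $n$, $\epsilon$, and $N$ are as in Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}\label{rem:retract}
For $X=\ell_\infty^d$, Kovalev~\cite{Kovalev2026} recently proved that $X(n)$ is an absolute $(6n-5)$-Lipschitz retract. Hence $f^{-1}$ extends to a $(1+\epsilon)(6n-5)$-Lipschitz map from $\ell_\infty^N$ to $X(n)$. Composing this extension with $f$ gives a retraction of $\ell_\infty^N$ onto $f(X(n))$ with the same Lipschitz bound.
\end{remark}

\section{Lower bounds and other target spaces}\label{sec:other}

Let $\ell_\infty^n(X)$ denote $X^n$ with the norm $\max_i\|x_i\|$. If $p_1,\dots,p_n\in X$ are at mutual distance at least $4$, the map
\begin{equation}\label{eq:ball}
(x_1,\dots,x_n)\mapsto\{p_1+x_1,\dots,p_n+x_n\}
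\end{equation}
embeds the unit ball of $\ell_\infty^n(X)$ isometrically into $X(n)$. Standard arguments applied to this ball show that Theorem~\ref{thm:main} is close to optimal.

\begin{proposition}\label{prop:lower}
Suppose that $X(n)$ embeds into $\ell_\infty^N$ with distortion at most $D$, where $D>1$. Then $N\ge nd$. If $X$ is Euclidean and $d\ge2$, then also
\[
N\ge nD^{-1}(1-D^{-2})^{-(d-1)/2}.
\]
In particular, $N\ge\frac n2(2\epsilon)^{-(d-1)/2}$ in the Euclidean case when $D=1+\epsilon\le2$.
\end{proposition}

\begin{proof}
Compose the embedding with~\eqref{eq:ball} and apply Rademacher's theorem. The derivative at a point of differentiability is, after rescaling, a linear map $\Gamma\colon\ell_\infty^n(X)\to\ell_\infty^N$ such that $D^{-1}\|x\|\le\|\Gamma x\|_\infty\le\|x\|$. Hence $N\ge nd$.

If $X$ is Euclidean, the $k$th component of $\Gamma x$ has the form $\sum_i\langle u_{ki},x_i\rangle$ with $\sum_i\|u_{ki}\|\le1$. For each $i$, the unit sphere of $X$ is covered by the sets $V_{ki}=\{y\colon\|y\|=1,\ |\langle u_{ki},y\rangle|\ge1/D\}$, $1\le k\le N$. For each $k$, at most $D$ of the sets $V_{ki}$ are nonempty. With $\tau=1-D^{-2}$ and $b=(d-1)/2$, the normalized surface measure of $V_{ki}$ is at most
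\[
\frac{\int_0^\tau t^{b-1}(1-t)^{-1/2}\,dt}{\int_0^1t^{b-1}(1-t)^{-1/2}\,dt}\le\tau^b,
\]
where the inequality follows from the substitution $t=\tau s$ in the numerator. Summing over $i$ and $k$, we obtain $n\le ND\tau^b$. Finally, $\tau\le2\epsilon$ when $D=1+\epsilon$.
\end{proof}

When the dimension of the target is not restricted, the coordinates of \S\ref{sec:local} can be used without packing, and the logarithmic factors disappear.

\begin{theorem}\label{thm:Lp}
Let $1\le p<\infty$ and $\bar p=\max(p,2)$. The infimum of the distortions of embeddings of $X(n)$ into $L_p[0,1]$ lies between $2^{-1/2}n^{1/\bar p}$ and $C^dn^{1/\bar p}$.
\end{theorem}

\begin{proof}
Take $K=256$. Let $\Psi(A)$ be the sequence whose entries are the numbers $G(A)$, $G\in\G$, and the numbers
\[
\min\bigl\{\phi_{q,i}(A),\ r(1-\alpha_q(A))^+\bigr\},\qquad q=(r,z)\text{ a site},\quad i\in I.
\]
Each entry is a $1$-Lipschitz function of $A$. By Lemma~\ref{lem:count}, at most $C^dn$ entries of $\Psi(A)$ are nonzero. If $\alpha_q(A)=0$, the entry with index $(q,i)$ is equal to $\phi_{q,i}(A)$. Therefore Proposition~\ref{prop:local} implies
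\[
\tfrac12\Delta(A,B)\le\|\Psi(A)-\Psi(B)\|_{\bar p}\le(2C^dn)^{1/\bar p}\Delta(A,B).
\]
The upper bound follows because $\ell_{\bar p}$ embeds isometrically into $L_p$.

Conversely, suppose that $X(n)$ embeds into $L_p$ with distortion less than $D$. By~\eqref{eq:ball}, so does the unit ball of $\ell_\infty^n$. We use the following consequence of Bourgain's discretization theorem~\cite{Bourgain,GNS}: if the unit ball of a finite-dimensional normed space embeds into an infinite-dimensional Banach space with distortion less than $D$, then the whole space embeds linearly with distortion at most $D$. It provides $y_1,\dots,y_n\in L_p$ such that $\|y_i\|_p\ge1/D$ and $\|\sum\pm y_i\|_p\le1$ for all choices of signs. By the Khintchine and Minkowski inequalities,
\[
1\ge2^{-1/2}\Bigl\|\Bigl(\sum y_i^2\Bigr)^{1/2}\Bigr\|_p\ge2^{-1/2}\Bigl(\sum\|y_i\|_p^{\bar p}\Bigr)^{1/\bar p}\ge2^{-1/2}n^{1/\bar p}/D. \qedhere
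\]
\end{proof}

In particular, for fixed $d$ the distortion of $\R^d(n)$ in Hilbert space is of order $\sqrt n$.

\section{Questions and remarks}\label{sec:questions}

For fixed $d$ and $\epsilon$, a factor of order $(\log\log n)^{Cd}\log n$ separates Theorem~\ref{thm:main} from Proposition~\ref{prop:lower}, and we have not been able to remove it.

\begin{question}
Is there an absolute constant $D$ such that $\R(n)$ embeds into $\ell_\infty^{N}$ with distortion $D$ and $N\le Dn$ for all $n$?
\end{question}

The factor $\log n$ comes from the size of the selectors in Lemma~\ref{lem:selector}. The power of $\log\log n$ comes from the margin $H$ in Proposition~\ref{prop:pack}. Neither appears in \S\ref{sec:local}, where the coordinates do not depend on $n$ at all.

\begin{question}
How does the least dimension of an embedding with constant distortion depend on $d$ when $X=\ell_\infty^d$? The exponential lower bound in Proposition~\ref{prop:lower} uses the Euclidean norm and does not apply to this case.
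\end{question}

\begin{question}
Can an embedding with the parameters of Theorem~\ref{thm:main} be evaluated in nearly linear time for fixed $d$ and $\epsilon$? Our proof relies on a random choice of selectors and on the McShane extension theorem, and we have not analyzed the cost of these steps.
\end{question}

\end{document}
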